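\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title[The phase transition at corner percolation]{The phase transition at corner percolation:\\ sprinkling, exponents and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize \noindent{\slshape{\bfseries Abstract.}
On the randomly oriented Manhattan lattice, consider the deterministic walk that follows horizontal and vertical lines in turn. Its orbits form the model known as corner percolation, and Pete proved that they are all finite. Benjamini asked whether adding independent edges with an arbitrarily small density $\eps$ creates a unique infinite component. We prove that it does, and we determine the exponents of the transition: the infinite component has density $\eps^{\beta+o(1)}$ with $\beta=(3\sqrt{17}-11)/8$, and the correlation length is $\eps^{-\nu+o(1)}$ with $\nu=(\sqrt{17}-1)/4$. We also show that in every dimension $d\ge3$ corner percolation has a unique infinite component without any added edge, and that two planar layers are enough to percolate.}}
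\bigskip

\section{Introduction}

In the randomly oriented Manhattan lattice, each axis-parallel line of $\Z^d$ is made one-way by a fair coin toss. The environment thus has correlations of infinite range. They speed up the simple random walk, which is superdiffusive in dimensions 2 and 3 by Ledger, T\'oth and Valk\'o~\cite{LTV}, and transient even in the plane by Bou-Rabee and Peres~\cite{BP}.

The known results on deterministic motion point the other way. Collevecchio, Hamza and Tournier~\cite{CHT} let a walker follow all the lines through its position at once, and show that the resulting graph has only bounded components. If a planar walker follows the horizontal and the vertical line alternately, one gets T\'oth's corner percolation. Pete~\cite{Pete} proved that its orbits are finite cycles, and computed the exponent of their polynomial tail.

This paper is about how fragile this last confinement is. Polynomial tails suggest that corner percolation is critical. Benjamini asked (see~\cite[Section~7]{Pete}) whether it is critical in the usual sense: does its union with an independent Bernoulli percolation of density $\eps$ have a unique infinite component, for every $\eps>0$? The general sprinkling theorems of~\cite{BHS,BT} do not apply, since they assume that every vertex already lies in an infinite component. Infinite paths are known to appear when the coins are biased, by work of Marchand, Marcovici and Siest~\cite{MMS}, but there they are carried by a drift.

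We answer Benjamini's question positively and compute the exponents $\beta$ and $\nu$ of the transition. We then prove that the confinement is special to the plane, in contrast with the model of~\cite{CHT}. Our statements concern connected components. We do not decide whether a single trajectory can escape, either for the walk that uses three or more axes in cyclic order or for the mirror model on the random Manhattan lattice considered in~\cite{KS}.

\subsection{Model and main results}

Let $(U_y)_{y\in\Z}$ and $(V_x)_{x\in\Z}$ be independent symmetric signs, giving the orientations of the horizontal and vertical lines of $\Z^2$. Call $(x,y)$ even or odd according to the parity of $x+y$. Let $\omega$ be the unoriented graph made of the horizontal edges that leave even vertices and the vertical edges that leave odd vertices. Equivalently, each line keeps every other edge, and a fair coin decides which ones. The components of $\omega$ are the orbits of the alternating walk, and we call them \emph{contours}.

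For $\eps\in[0,1]$, declare each edge of $\Z^2$ \emph{sprinkled} with probability $\eps$, independently of everything else. Let $\omega_\eps$ be the union of $\omega$ and the sprinkled edges, let $C_\eps$ be the component of the origin $o$ in $\omega_\eps$, and put $\theta(\eps)=\P(|C_\eps|=\infty)$. Distances and diameters are in the supremum norm. Set
\[\gamma=\frac{5-\sqrt{17}}4,\qquad \delta=\frac32-\gamma=\frac{1+\sqrt{17}}4 .\]
We use two results of Pete~\cite[Theorems 1.1 and 1.2]{Pete}.
\begin{enumerate}
\item[(P1)] Almost surely all contours are finite cycles, and each vertex is surrounded by infinitely many of them.
\item[(P2)] $\P(\diam C_0>n)=n^{-\gamma+o(1)}$ as $n\to\infty$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every $\eps>0$, the graph $\omega_\eps$ has almost surely exactly one infinite component. As $\eps\to0$,
\[\theta(\eps)=\eps^{\beta+o(1)},\qquad \beta=\frac\gamma\delta=\frac{3\sqrt{17}-11}{8}=0.171\ldots\]
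\end{theorem}

The next theorem identifies the correlation length as $\eps^{-\nu+o(1)}$, where
\[\nu=\frac1\delta=\frac{\sqrt{17}-1}4=0.780\ldots\]
Below this length finite components keep the tail (P2). Above it the tail is at most stretched exponential.

\begin{theorem}\label{thm:length}
Let $\eta>0$.
\begin{enumerate}[(i)]
\item There are $c,C>0$ such that, for all $\eps\in(0,1]$ and $n\ge1$,
\[\P(n<\diam C_\eps<\infty)\le C\exp\big(-c\,(n\eps^{\nu+\eta})^{1/3}\big).\]
\item As $n\to\infty$, uniformly in $0\le\eps\le n^{-1/\nu-\eta}$,
\[\P(n<\diam C_\eps<\infty)=n^{-\gamma+o(1)}.\]
\end{enumerate}
\end{theorem}

\subsection{The model in $\Z^d$}

On each axis-parallel line of $\Z^d$, keep one of the two perfect matchings, chosen by an independent fair coin. This defines a $d$-regular graph $\omega^{(d)}$, and $\omega^{(2)}$ has the law of $\omega$.

\begin{theorem}\label{thm:Zd}
Let $d\ge3$. Almost surely $\omega^{(d)}$ has exactly one infinite component, and the restriction of $\omega^{(3)}$ to $\Z^2\times\{0,1\}$ has an infinite component. There are $c,C>0$ such that the component of the origin in $\omega^{(d)}$ is finite and of diameter larger than $n$ with probability at most $Ce^{-n^c}$.
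\end{theorem}

\subsection{Definitions: heights, blocks and pivotal edges}

We use the height function of~\cite{Pete}. Label each face of $\Z^2$ by its lower left corner. Define two-sided simple random walks by $X_0=Y_0=0$, $X_i-X_{i-1}=V_i$ and $Y_j-Y_{j-1}=U_j$, and give the face $(i,j)$ the height
\[h(i,j)=X_i-Y_j .\]
Adjacent faces have heights that differ by one, and $h(i,j)$ has the parity of $i+j$. Checking the four possible directions of an edge gives the following rule:
\begin{equation}\label{eq:rule}
\text{an edge is in $\omega$ if and only if its two faces have heights $2k$ and $2k+1$ for some $k$.}
\end{equation}
The four faces at a vertex have heights $m-1,m,m,m+1$ for some $m$. Hence $k$ is constant along a contour, and we call it the \emph{level} of the contour.

A \emph{dual path} of a graph is a nearest-neighbour path of faces that crosses no edge of this graph. Take a dual path of $\omega$ that starts at a face of even height. Shift time and space so that this face is $(0,0)$ and $X_0=Y_0=0$. By~\eqref{eq:rule}, $Y_j-X_i\in\{0,1\}$ along the path. This motivates the next definitions, which make sense for any two walks $X,Y$ with steps $\pm1$.

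\begin{definition}
A nearest-neighbour path of pairs $(i,j)$ is \emph{admissible} if $Y_j-X_i\in\{0,1\}$ all along it.

An integer interval $I$ is a \emph{crossing} of $[a,b]$ by $X$ if $X$ takes the values $a$ and $b$ at the two ends of $I$, in either order, and lies strictly between them elsewhere in $I$. A \emph{block} of range $[a,b]$ is a product $I\times J$ of a crossing of $[a,b]$ by $X$ and a crossing of $[a,b]$ by $Y$. We always assume $b-a\ge6$.
\end{definition}

\begin{definition}
A point $(i,j)$ of a block of range $[a,b]$ is \emph{low} if $X_i,Y_j\le a+2$, and \emph{high} if $X_i,Y_j\ge b-2$. A path \emph{spans} the block if it is admissible, stays in the block, and visits a low point and a high point. An edge of the block is \emph{pivotal} if every spanning path uses it.
\end{definition}

Edges of a block join adjacent faces. We call such an edge sprinkled when the edge of $\Z^2$ that it crosses is sprinkled. A block with a sprinkled pivotal edge is not spanned by any dual path of $\omega_\eps$.

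Finally, a \emph{standard crossing} of $[0,g]$ is the piece of a simple random walk started at $0$ between its last zero before it hits $g$ and this hitting time. A \emph{standard block} of height $g$ is formed by two independent standard crossings.

\subsection{Organization of the paper}

Section~\ref{sec:pivotal} shows that a standard block of height $g$ has a fair chance of containing about $g^{2\delta}$ pivotal edges. Section~\ref{sec:dual} deduces that dual paths of $\omega_\eps$ are short, and Section~\ref{sec:exponents} proves Theorems~\ref{thm:main} and~\ref{thm:length}. Section~\ref{sec:Zd} proves Theorem~\ref{thm:Zd} and can be read independently of these three sections. The constants $c,C>0$ may change from line to line and may depend on $\eta$ and $d$.

\section{Abundance of pivotal edges}\label{sec:pivotal}

\begin{proposition}\label{pro:pivotal}
Let $\eta>0$. For all large $g$, a standard block of height $g$ has at least $g^{2\delta-\eta}$ pivotal edges with probability at least $g^{-\eta}$.
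\end{proposition}

Here is the idea. We start with an edge that is pivotal for a small block, and enlarge the block in rounds while keeping the edge pivotal. Asymptotically, a round succeeds with probability $2/3$ and multiplies the height of the block by two independent factors with tails $t^{-2}$ and $t^{-3}$. The chance of reaching height $g$ is therefore about $g^{-\lambda}$, where $\lambda\in(0,2)$ solves
\begin{equation}\label{eq:lambda}
\frac23\cdot\frac{2}{2-\lambda}\cdot\frac{3}{3-\lambda}=1,\qquad\text{that is,}\qquad \lambda=\frac{5-\sqrt{17}}2=2\gamma=3-2\delta .
\end{equation}
There are about $g^3$ edges to start from, and a second moment estimate concludes. The exploration is in the spirit of the algorithm of Dalang and Walsh for additive Brownian motion~\cite{DW,DM}, and of the description of contours by two hikers in~\cite{Pete}.

\subsection{Enlarging a block}

Let $I\times J\subset I'\times J'$ be blocks of ranges $[a,b]\subset[a',b']$. The interval $I'$ consists of $I$ and two \emph{branches}, one attached at each end of $I$ and including that end. The \emph{lower} branch is attached where $X=a$, and the \emph{upper} branch where $X=b$. We say that $I'$ is a \emph{clean} extension of $I$ if $X>a+2$ on the upper branch and $X<b-2$ on the lower branch. The same terms apply to $J'$ and $Y$.

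\begin{lemma}\label{lem:extend}
An edge that is pivotal for $I\times J$ is pivotal for $I'\times J'$ in each of the following cases.
\begin{enumerate}[(a)]
\item Both $I'$ and $J'$ are clean extensions.
\item $J'$ is a clean extension, $a'\le a-3$ and $b'\ge b+3$; moreover $X\ge a'+3$ on one branch of $I'$, and $X\le b'-3$ on the other.
\item Condition (b) holds with the two walks exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an admissible path in $I'\times J'$ from a low point to a high point of this block. It suffices to find a subpath that spans $I\times J$. We only use that $|X_i-Y_j|\le1$ along the path, so (c) is proved in the same way as (b).

(a) Let $t$ be the first time at which $\max(X_i,Y_j)\ge b$, or the final time if there is none. Let $s$ be the last earlier time at which $\min(X_i,Y_j)\le a$, or the initial time if there is none. Both values are at most $a+2$ at time $s$, and at least $b-2$ at time $t$. Strictly between these times, $i$ does not visit an end of $I$. So during $[s,t]$ it stays either in $I$ or in a single branch. By cleanness, the value at time $s$ excludes the upper branch and the value at time $t$ excludes the lower one. The same applies to $j$, so this subpath spans $I\times J$.

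(b) The initial value of $i$ lies in the branch where $X\le b'-3$, and its final value lies in the other branch. Hence some subpath, contained in $I\times J'$, runs from one end of $I$ to the other. Along it, $Y_j$ takes a value at most $a+1$ and a value at least $b-1$. Extract a further subpath on which $Y_j\in[a+1,b-1]$, with these two values at its ends. On this subpath $j$ avoids the ends of $J$, and it cannot stay in a branch of the clean extension $J'$. So it stays in $J$, and the subpath spans $I\times J$.
\end{proof}

\subsection{The exploration}

Let $X,Y$ be independent two-sided simple random walks with $X_0=Y_0=x$. Fix a small $\eta>0$. A constant $K$ and an even integer $R_0\ge6$ will be chosen below.

The exploration \emph{starts} if both walks are monotone on $[-R_0/2,R_0/2]$. These two intervals then form a block of height $R_0$. Its points with $Y_j-X_i\in\{0,1\}$ form a single staircase. So the edge $e$ joining $(0,0)$ to the neighbour $(0,\pm1)$ where $Y=x+1$ is pivotal.

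Suppose that we have reached a block $I\times J$ of range $[a,b]$ and height $R=b-a$. A \emph{round} consists of the following steps. It fails if any of the stated requirements is violated.

\begin{enumerate}[1.]
\item Continue each walk outwards from the end where it equals $b$, until it hits $a+2$. We require the two maxima to differ by at least $3$. Let $m$ be the smaller one. Say that it belongs to $X$; otherwise exchange the two walks in what follows. Put $b'=m+3$, and keep the continuation of $Y$ only until it first hits $b'$.
\item There are now three ends near the value $a$: both ends of $X$, at values $a$ and $a+2$, and one end of $Y$. Continue each of them until it hits $m-2$, and let $u$ be the largest of the three minima. We require that $u\le a$, that $u$ belongs to an end of $X$, and that the other two minima are at most $a'=u-3$. Keep these two continuations only until they first hit $a'$.
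\item Continue the remaining end of $X$, which is now at $m-2$, until it hits $b'$. We require that it does not return to $u$ meanwhile, and that $R'=b'-a'$ is at most $KR$.
\end{enumerate}

After a successful round, the retained intervals form a block $I'\times J'$ of range $[a',b']$, and $R'\ge R+6$. The edge $e$ is still pivotal. Indeed, stopping both continuations of step~1 at their first visit to $m$ gives an intermediate block of range $[a,m]$, to which Lemma~\ref{lem:extend}(a) applies. Part (b) or (c) of the lemma then leads from this block to $I'\times J'$.

The event that a round succeeds and produces given intervals $I',J'$ depends only on the walks restricted to $I'$ and $J'$. So the walks beyond these intervals are fresh for the next round. For $r\ge R_0$, let $A_r$ be the event that the exploration starts and succeeds until the height is at least $r$. At that moment the height is at most $Kr$.

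\begin{lemma}\label{lem:survival}
One can choose $K$ and $R_0$ so that $c\,r^{-\lambda-\eta}\le\P(A_r)\le C\,r^{-\lambda+\eta}$ for all $r\ge R_0$.
\end{lemma}

\begin{proof}
By the gambler's ruin formula, each maximum in step~1 is at least $v\ge b$ with probability $(R-2)/(v-a-2)$. So, as $R\to\infty$, the ratio $(m-a)/R$ converges in law to a variable $\xi_2$ with $\P(\xi_2>t)=t^{-2}$ for $t\ge1$.

In step~2, an end that starts at $w\in\{a,a+2\}$ reaches $v\le a$ with probability $(m-2-w)/(m-2-v)$, independently for the three ends. Hence $(m-u)/(m-a)$ converges to a variable $\xi_3$ with tail $t^{-3}$, independent of $\xi_2$. In the limit, the end that attains $u$ is uniform among the three and independent of $(\xi_2,\xi_3)$. Thus it belongs to $X$ with limiting probability $2/3$. Apart from $R'\le KR$, all the other requirements hold with probability tending to one. Therefore, for $0\le s<2$,
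\[\lim_{R\to\infty}\E\big[(R'/R)^s;\ \text{success}\big]=\frac23\,\E\big[(\xi_2\xi_3)^s;\ \xi_2\xi_3\le K\big].\]
As $K\to\infty$, the right side increases to $4/((2-s)(3-s))$. This function is strictly increasing in $s$, and equals $1$ at $s=\lambda$ by~\eqref{eq:lambda}. So we can choose $K$, and then $R_0$, such that for all $R\ge R_0$ the expectation on the left is at least $1$ for $s=\lambda+\eta$ and at most $1$ for $s=\lambda-\eta$.

Set the height to zero upon failure. Its power $\lambda+\eta$ is then a submartingale, and its power $\lambda-\eta$ is a supermartingale. Stop at failure or when the height reaches $r$, which takes at most $r$ rounds. Optional stopping gives both bounds.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:pivotal}}

Let $r=g/(12K)$ and $x\in[g/3,2g/3]$. On $A_r$, the exploration ends with a block whose range $[a,b]$ lies in $[g/4,3g/4]$ and has length at least $r$. Let $B$ be the event that $A_r$ occurs, that both upper ends go on to reach $g$ before $a+2$, and that both lower ends go on to reach $0$ before $b-2$. By the gambler's ruin formula, $\P(B)\ge c\,\P(A_r)$. On $B$, the point $(0,0)$ lies in a block of range $[0,g]$, and $e$ is pivotal for this block by Lemma~\ref{lem:extend}(a).

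In a standard block of height $g$, let $N$ be the number of points $(i,j)$ with $X_i=Y_j\in[g/3,2g/3]$ for which $B$ occurs when we explore from $(i,j)$. Distinct points give distinct edges, so the block has at least $N$ pivotal edges.

\medskip\noindent\textbf{First moment.}
A crossing of $[0,g]$ with a marked visit to $x$ is a two-sided path from $x$, stopped at $0$ on one side and at $g$ on the other. By Lemma~\ref{lem:SRW}(ii) in the Appendix, its probability as a standard crossing is $2g$ times its simple random walk probability. The event $B$ is invariant under time reversal of either walk, so the four orientations of the two crossings are equally likely on $B$. Hence
\[\E[N]=(2g)^2\sum_{g/3\le x\le 2g/3}\frac14\,\P_x(B)\ge c\,g^{3-\lambda-\eta},\]
where $\P_x$ indicates the starting value.

\medskip\noindent\textbf{Second moment.}
Realize the standard block inside two independent two-sided simple random walks from $0$, conditioned to hit $g$ before $-g$ in positive time. The conditioning has probability $1/4$. Put $T=g^{2+\eta}$ and $T_0=g^{2-\eta}$. By Lemma~\ref{lem:SRW}(i), except with probability $Ce^{-cg^\eta}$, both walks leave $(-g,g)$ by time $T$ and neither reaches $g/3$ before time $T_0$. Since $N$ is at most the product of the two exit times, the exceptional event contributes $o(1)$ to $\E[N^2]$. So $\E[N^2]\le4\E[(N')^2]+o(1)$, where, for unconditioned walks, $N'$ counts the points $(i,j)\in[T_0,T]^2$ such that $X_i=Y_j$ and $A_r$ occurs from $(i,j)$. Here we regard $A_r$ as an event about increments.

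We first localize $A_r$. Let $\ell\le T_0/4$ and $\rho=\ell^{1/2-\eta}$, so that $\rho\le r$ for large $g$. If $\rho\ge R_0$, the event $A_r$ implies the following event $F_\ell$: either $A_\rho$ occurs with a final block within distance $\ell$ of the starting point, or one of the four half-walks stays within $K\rho$ of its initial value for $\ell$ steps. If $\rho<R_0$, let $F_\ell$ be the sure event. In both cases $F_\ell$ depends only on the increments within distance $\ell$. By Lemmas~\ref{lem:survival} and~\ref{lem:SRW}, and since $\lambda<1/2$,
\[\P(F_\ell)\le C(1+\ell)^{-\lambda/2+\eta}.\]

Now take two points $(i,j)$ and $(i',j')$ of $[T_0,T]^2$. Let $v\le\Delta$ be the two numbers $|i-i'|$ and $|j-j'|$, and let $\ell=\lfloor\min(v,T_0)/4\rfloor$. The events $F_\ell$ at the two points involve disjoint sets of increments. At least $\Delta/2$ of the increments between the two points are involved in neither. Given both events, the equality $X_{i'}-X_i=Y_{j'}-Y_j$ therefore has probability at most $C(1+\Delta)^{-1/2}$. The first $\lfloor T_0/2\rfloor$ increments of $X$ are still unused, so $X_i=Y_j$ then has conditional probability at most $CT_0^{-1/2}$. Summing,
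\begin{align*}
\E[(N')^2]&\le C\,T^2\,T_0^{-1/2}\sum_{0\le v\le\Delta\le T}(1+\Delta)^{-1/2}\big(1+\min(v,T_0)\big)^{-\lambda+2\eta}\\
&\le C\,T^{7/2}\,T_0^{-1/2-\lambda+2\eta}\le C\,g^{6-2\lambda+9\eta}.
\end{align*}

The Paley--Zygmund inequality gives $\P(N\ge c\,g^{3-\lambda-\eta})\ge c\,g^{-11\eta}$. Since $3-\lambda=2\delta$ and $\eta$ is arbitrarily small, the proposition follows. \hfill$\Box$

\section{Finiteness of dual paths}\label{sec:dual}

A long dual path makes the two walks reach new records. This forces it through blocks that are independent of each other and are determined by its starting point.

\begin{proposition}\label{pro:dual}
Let $\eta>0$. For all $\eps\in(0,1]$ and $n\ge1$, the probability that a dual path of $\omega_\eps$ goes from a given face of even height to distance $n$ is at most $C\exp(-c(n\eps^{\nu+\eta})^{1/3})$.
\end{proposition}

\begin{proof}
By monotonicity we may assume that $\eps$ is small. Normalize so that the face is $(0,0)$ and $X_0=Y_0=0$. Dual paths from this face are then admissible. Fix a small $\kappa>0$ and let
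\[g=\big\lceil\eps^{-1/(2\delta-\kappa)}\big\rceil .\]
For $k\ge1$ and $\sigma\in\{+,-\}$, run $X$ in the time direction $\sigma$. Let $I_k^\sigma$ be the crossing of $[(k-1)g,kg]$ that ends at its first visit to $kg$. Call this crossing \emph{isolated} if it also contains the first visit to $kg-1$. Define $J_k^\sigma$ from $Y$ in the same way. By the strong Markov property and Lemma~\ref{lem:SRW}(ii), all these crossings, read away from time $0$, are translates of independent standard crossings. Each is isolated with probability at least $1/2$, independently of the others and of all the shapes.

Suppose that the four crossings of index $k$ are isolated. We claim that an admissible path from $(0,0)$ along which $Y_j$ reaches $kg$ has a subpath that spans one of the four blocks $I_k^\sigma\times J_k^{\sigma'}$.

Let $t$ be the first time at which $Y_j=kg$. Before $t$ we have $X_i\le Y_j<kg$, and the step at time $t$ changes only $j$. So at time $t$ the index $j$ is the upper end of some $J_k^{\sigma'}$, and $X_i=kg-1$. By isolation, $i$ lies in some $I_k^\sigma$. Let $s$ be the last time before $t$ at which $X_i=(k-1)g$. After $s$ we have $Y_j\ge X_i>(k-1)g$, so during $[s,t]$ the path stays in $I_k^\sigma\times J_k^{\sigma'}$. It is at a low point at time $s$ and at a high point at time $t$, which proves the claim.

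Let $E_k$ be the event that the four crossings are isolated and that each of the four blocks has a sprinkled pivotal edge. On $E_k$, no dual path of $\omega_\eps$ from $(0,0)$ reaches $Y_j=kg$.

To bound $\P(E_k)$, let $f(S,S')$ be the indicator that the block formed by crossings $S,S'$ has at least $1/\eps$ pivotal edges. For independent standard crossings $S_1,S_2,S_1',S_2'$, two applications of the Cauchy--Schwarz inequality and Proposition~\ref{pro:pivotal} give
\[\E\prod_{p,q=1}^2f(S_p,S'_q)\ge\big(\E f(S_1,S_1')\big)^4\ge g^{-4\kappa}.\]
Among $1/\eps$ or more edges, one is sprinkled with probability at least $1-e^{-1}$. By Harris' inequality for the sprinkling, $\P(E_k)\ge c\,g^{-4\kappa}$. The events $E_k$ are independent, since they involve disjoint pieces of the walks and disjoint sets of edges.

It follows that a dual path reaches $Y_j=mg$ with probability at most $\exp(-cmg^{-4\kappa})$. The symmetry $(X,Y)\mapsto(-Y,-X)$ gives the same bound for reaching $X_i=-mg$. If a dual path gets to distance $n$ without doing either, then one of the four half-walks stays in $(-mg,mg)$ for $n$ steps. By Lemma~\ref{lem:SRW}(i), the probability to be bounded is at most
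\[2\exp(-cmg^{-4\kappa})+C\exp\big(-cn/(mg)^2\big).\]
With $m=\lceil(ng^{4\kappa-2})^{1/3}\rceil$, this gives the bound $C\exp(-c(n/g^{2+8\kappa})^{1/3})$, which is trivial when $n<g^{2+8\kappa}$. Finally, $g^{2+8\kappa}\le C\eps^{-\nu-\eta}$ if $\kappa$ is small enough.
\end{proof}

\section{The exponents}\label{sec:exponents}

For the opposite bounds, we show that a contour smaller than the correlation length is unlikely to touch a sprinkled edge.

\begin{lemma}\label{lem:twopoint}
As $n\to\infty$, uniformly in $\eps$,
\[\P(\diam C_0\le n,\ C_\eps\ne C_0)\le\eps\,n^{\delta-\gamma+o(1)}.\]
\end{lemma}

\begin{proof}
The probability is at most $4\eps\sum_{\|z\|\le n}\P(z\in C_0)$. Fix a small $\eta>0$. By symmetry, consider $z=(x,y)\ne o$ with $|y|\le|x|$, and put $\ell=\lfloor|y|/4\rfloor$.

If $z\in C_0$, then the contour goes to distance $\ell$ from each of $o$ and $z$. These two events depend only on the lines that meet the squares of radius $\ell$ around these points, and are trivial if $\ell=0$. So they are independent, and by (P2) each has probability at most $C(1+|y|)^{-\gamma+\eta}$. Since a contour has a single level, we also need $|h(z)-h(o)|\le3$. At least $|x|/2-1$ vertical lines between the two points meet neither square, so this has conditional probability at most $C|x|^{-1/2}$. As $2\gamma<1$,
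\[\sum_{\|z\|\le n}\P(z\in C_0)\le C\sum_{x=1}^n\sum_{y=0}^x x^{-1/2}(1+y)^{-2\gamma+2\eta}\le C\,n^{3/2-2\gamma+2\eta}.\]
It remains to note that $3/2-2\gamma=\delta-\gamma$.
\end{proof}

Together with (P2), the lemma gives
\begin{equation}\label{eq:upper}
\P(\diam C_\eps>n)\le(1+\eps n^\delta)\,n^{-\gamma+o(1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
(i) We may assume that $n\eps^{\nu+\eta}\ge1$. A dual circuit of diameter $D$ around $o$ contains a face of even height within distance $D+1$ of $o$, and goes to distance at least $D/2$ from this face. Put $x_D=D\eps^{\nu+\eta/2}$. By Proposition~\ref{pro:dual},
\begin{equation}\label{eq:circuit}
\P(\text{a dual circuit of $\omega_\eps$ of diameter at least $n$ surrounds $o$})\le\sum_{D\ge n}CD^2e^{-cx_D^{1/3}}.
\end{equation}
For $D\ge n$ we have $x_D\ge\eps^{-\eta/2}$, so $D$ is at most a fixed power of $x_D$. The sum is therefore at most $Ce^{-cx_n^{1/3}}$, with new constants. If $n<\diam C_\eps<\infty$, such a circuit exists, and (i) follows.

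(ii) The upper bound is~\eqref{eq:upper}. For the lower bound, take $n'=n^{1+\eta/2}$. Then
\[\P(n<\diam C_\eps<\infty)\ge\P(n<\diam C_0\le n')-\eps\,(n')^{\delta-\gamma+o(1)}.\]
The first term is $n^{-\gamma+o(1)}$ by (P2). The second is smaller by a power of $n$, because $\eps\le n^{-\delta-\eta}$ and $\delta-\gamma<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps>0$. By~\eqref{eq:circuit}, the dual circuits of $\omega_\eps$ around $o$ almost surely have bounded diameter. By (P1), some contour around $o$ has a larger diameter. No dual circuit surrounds this contour, so its component in $\omega_\eps$ is infinite.

By Proposition~\ref{pro:dual}, there is almost surely no unbounded dual path. Hence every square is surrounded by a circuit of $\omega_\eps$. This circuit meets every infinite component that meets the square, which proves uniqueness.

Taking $n=\lfloor\eps^{-\nu}\rfloor$ in~\eqref{eq:upper} gives $\theta(\eps)\le\eps^{\gamma\nu+o(1)}$. Conversely, for $n=\lceil\eps^{-\nu-2\eta}\rceil$, Theorem~\ref{thm:length}(i) and (P2) give
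\[\theta(\eps)\ge\P(\diam C_0>n)-\P(n<\diam C_\eps<\infty)\ge\eps^{\gamma(\nu+2\eta)+o(1)}-Ce^{-c\eps^{-\eta/3}}.\]
Since $\eta$ is arbitrary and $\gamma\nu=\beta$, the proof is complete.
\end{proof}

\section{Unbounded components in higher dimensions}\label{sec:Zd}

Two adjacent parallel planes of $\omega^{(d)}$ carry independent copies of $\omega$, which we call \emph{layers} $0$ and $1$. The edges between them, called \emph{rungs}, lie on distinct lines. So they are present independently with probability $1/2$, and are independent of the layers. We draw both layers on the same plane, and write $h^k(i,j)=X^k_i-Y^k_j$ for their heights, $k=0,1$.

If one of the two heights varies a lot along the boundary of a component, then many contours cross this boundary, and the rungs attach some of them to the component. So the growth of a component could only stop at a common level line of $h^0$ and $h^1$. We first rule out such lines.

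\subsection{Nonexistence of common level lines}

\begin{lemma}\label{lem:common}
Let $\tau,m,n\ge1$ be integers. The probability that a nearest-neighbour path of faces goes from a given face to distance $n$, while $h^0$ and $h^1$ both stay within $\tau$ of their initial values, is at most $2^{1-m}+C\exp(-cn/(m\tau)^2)$.
\end{lemma}

\begin{proof}
Normalize the four walks to vanish at the given face. Let $g=M\tau$, where $M$ is a large absolute integer constant. For $k\ge1$ and $\sigma\in\{+,-\}$, let $I_k^\sigma$ be the interval between the first visits of $X^0$ to $kg-\tau$ and to $kg$ in the time direction $\sigma$. Define $J_k^\sigma$ from $Y^0$ in the same way.

Consider a path as in the statement. If $\max(X^0_i,Y^0_j)$ reaches $kg$, then at the first such time $(i,j)$ lies in some $I_k^\sigma\times J_k^{\sigma'}$. This is impossible on the event $E_k$ that, for all $\sigma,\sigma'$, the sets $X^1(I_k^\sigma)$ and $Y^1(J_k^{\sigma'})$ are at distance more than $\tau$.

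Condition on the planar walks $(X^0,X^1)$ and $(Y^0,Y^1)$, in both time directions, until their first coordinates hit $(k-1)g$. This determines $E_1,\dots,E_{k-1}$. The time a simple random walk needs to gain $\tau$, divided by $\tau^2$, is tight. So there is a constant $K$, independent of $M$ and $\tau$, such that with conditional probability at least $3/4$ the four sets $X^1(I_k^\sigma)$, $Y^1(J_k^\sigma)$ have diameter at most $K\tau$.

By Lemma~\ref{lem:SRW}(i), $X^0$ takes at least $M\tau^2$ steps to go from $(k-1)g$ to $kg-\tau$, except with probability $Ce^{-cM}$. In that case the value of the independent walk $X^1$ at the beginning of $I_k^\sigma$ falls in a given interval of length $(4K+2)\tau$ with probability at most $CK/\sqrt M$. Hence $E_k$ has conditional probability at least $1/2$ if $M$ is large.

The same argument applies to negative values. So, except with probability $2^{1-m}$, every path as in the statement has $|X^0_i|,|Y^0_j|<mg$ throughout. Lemma~\ref{lem:SRW}(i) concludes the proof.
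\end{proof}

\subsection{Two layers}

Let $\Lambda=[-R,R]^2$. A contour of either layer is \emph{$R$-long} if it contains a path in $\Lambda$ of diameter at least $R^{0.96}$.

\begin{proposition}\label{pro:layers}
With probability at least $1-Ce^{-R^c}$, all $R$-long contours belong to one component of the two-layer graph, and some contour is both $R$-long and $2R$-long.
\end{proposition}

\begin{proof}
Let $R$ be large. By Lemma~\ref{lem:SRW}(i), Lemma~\ref{lem:common} with $\tau=\lceil R^{0.46}\rceil$ and $m=\lceil R^{0.01}\rceil$, and union bounds, the following hold except with probability $Ce^{-R^c}$.
\begin{enumerate}
\item[(G1)] Each of the four walks oscillates by at most $\ell^{1/2}R^{0.001}$ on every subinterval of $[-2R,2R]$ of length $\ell$.
\item[(G2)] Every path of faces in $[-2R,2R]^2$ of diameter at least $R^{0.95}$ contains two faces at which $h^0$ or $h^1$ differs by at least $R^{0.46}$.
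\item[(G3)] There are two points of $[-R/2,R/2]\times\{0\}$ at which $h^0$ differs by at least $R^{0.49}$.
\end{enumerate}
Fix two layers with these properties. We will use the following consequence of (G1).
\begin{enumerate}
\item[(S)] Let $z,z'\in\Lambda$, let $1\le\ell\le R/2$, and suppose that $|h^k(z)-h^k(z')|\ge t\ge100\,\ell^{1/2}R^{0.001}$. Then at least $t/4$ contours of layer $k$ separate the squares of radius $\ell$ around $z$ and $z'$.
\end{enumerate}
Indeed, $h^k$ oscillates by at most $t/25$ on the faces touching either square. So at least $t/4$ levels lie strictly between the two sets of values. A path of faces from $z$ to $z'$ crosses an odd number of edges of each such level, and hence crosses some contour of that level an odd number of times.

Let $\rho=\lfloor R^{0.9}\rfloor$, and view $\G=\Lambda\cap\rho\Z^2$ as a square grid graph. It has $L\le CR^{0.2}$ vertices. We add the rungs gradually, in the spirit of~\cite{BT}. Write them as the union of $L+1$ independent families of density $q$, where $(1-q)^{L+1}=1/2$, so that $q\ge cR^{-0.2}$. The projection $\pi(\mathcal C)$ of a component $\mathcal C$ onto the plane is connected. A contour through a site of $\pi(\mathcal C)$ either belongs to $\mathcal C$, or is joined to $\mathcal C$ when the rung at this site is added.

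\medskip\noindent\textbf{Growth.}
Let $\mathcal C$ be the current component of a given $R$-long contour. Call a point of $\G$ \emph{reached} if it is within distance $\rho$ of $\pi(\mathcal C)$. Call $\mathcal C$ \emph{dense} if every point of $\Lambda$ is within distance $10R^{0.95}$ of $\pi(\mathcal C)$.

Suppose that $\mathcal C$ is not dense. Then the set of unreached points has a component $D$ of diameter at least $5R^{0.95}$. The long contour provides a connected set of reached points of diameter at least $5R^{0.95}$. Let $D'$ be the component of $\G\setminus D$ that contains it. Both $D'$ and $\G\setminus D'$ are connected. By planar duality, the edges between them can be listed so that consecutive ones lie on a common square of $\G$. Each of them joins a point of $D$ to a reached point. They cannot all lie in a square of side $3R^{0.95}$: the rest of $\G$ would be connected, so one side of the cut would be inside that square.

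We thus obtain a path of faces of diameter at least $R^{0.95}$, each point of which is within distance $4\rho$ of both $\pi(\mathcal C)$ and $D$. Apply (G2) to this path, and then (S) with $\ell=4\rho$. This gives $R^{0.46}/4$ contours of one layer, each of which separates two points of $\pi(\mathcal C)$ and also two points of $D$. Each of them therefore meets $\pi(\mathcal C)$ and passes within distance $\rho$ of a point of $D$. They are vertex-disjoint. So the next family of rungs creates a new reached point, except with probability $\exp(-qR^{0.46}/4)\le\exp(-cR^{0.26})$.

There are $L$ grid points and at most $CR^2$ long contours. Hence, except with probability $Ce^{-R^c}$, the components of all $R$-long contours are dense after $L$ families.

\medskip\noindent\textbf{Merging.}
Apply (S) to the two points of (G3), with $\ell=R^{0.97}$. We get $R^{0.49}/4$ disjoint contours of layer~$0$, each of which meets the projection of every dense component. Given two dense components, the last family of rungs joins each of these contours to both of them with probability at least $q^2$, independently for different contours. So they stay distinct with probability at most $\exp(-cR^{0.09})$. A union bound proves the first assertion.

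Each of these contours meets $[-R/2,R/2]\times\{0\}$ and surrounds a square of radius $R^{0.97}$. It is therefore both $R$-long and $2R$-long.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Zd}}

Apply Proposition~\ref{pro:layers} at all the scales $2^jR$, $j\ge0$. Except with probability $Ce^{-R^c}$, all contours that are long at one of these scales lie in a single component. Every large enough contour around the origin is long at one of these scales. By (P1), the component is infinite. Letting $R\to\infty$ proves the statement about $\Z^2\times\{0,1\}$.

Fix two axes $a\ne b$, and consider the planes of $\Z^d$ parallel to both. In each plane, all large enough contours around a given point almost surely lie in one component of $\omega^{(d)}$. This component does not depend on the point, since the contours are disjoint and nested. By the previous paragraph it is the same for adjacent planes. So it is a single infinite component $\mathcal K_{ab}$. Moreover, if $\Gamma_{ab}(z)$ denotes the contour of $z$ in its plane, then
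\begin{equation}\label{eq:join}
\P\big(\diam\Gamma_{ab}(z)\ge R,\ z\notin\mathcal K_{ab}\big)\le Ce^{-R^c}.
\end{equation}

We claim that $\mathcal K_{ab}$ does not depend on $\{a,b\}$. Two distinct coordinate planes through $o$ share at most one line. The reflection of the coordinate along this line flips its coin, and preserves the law of the model and the diameters of both contours of $o$. Hence each diameter is independent of this coin. They are also conditionally independent given the coin, so they are independent. By (P2), both exceed $R$ with probability $R^{-2\gamma+o(1)}$. Comparing with~\eqref{eq:join}, we get $\P(\mathcal K_{ab}=\mathcal K_{a'b'})>0$. This event is invariant under the translation by $(1,\dots,1)$, which is mixing. So it has probability one. Write $\mathcal K$ for the common component.

Suppose now that $o$ is connected inside $B_n=[-n,n]^d$ to the boundary of $B_n$, say to the face $\{x_d=n\}$. For $1\le t\le n$, consider the edges of $\omega^{(d)}$ in $B_n$ that have an endpoint in $\{x_d<t\}$. They connect $o$ to the hyperplane $\{x_d=t\}$. Let $z_t$ be the lexicographically first point of this hyperplane so reached. Its existence and its position depend only on the lines in direction $d$ and on the lines inside $\{x_d<t\}$. Since $d\ge3$, the plane through $z_t$ parallel to the first two axes contains none of these lines. Given them, the event $\diam\Gamma_{12}(z_t)\ge n^{1/10}$ thus has probability at least $n^{-1/10}$ for large $n$, by (P2). The corresponding events for smaller $t$ are determined by these lines. Treating the $2d$ faces alike, and applying~\eqref{eq:join} at every point of $B_n$, we find
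\[\P(o\text{ is connected to }\partial B_n,\ o\notin\mathcal K)\le2d\,(1-n^{-1/10})^n+Cn^de^{-n^{c/10}}.\]
This gives the tail bound. Letting $n\to\infty$ shows that almost surely $o$ lies in no infinite component other than $\mathcal K$. Uniqueness follows by translation invariance. \hfill$\Box$

\section*{Appendix}

We collect the classical facts about the simple random walk that were used above.

\begin{lemma}\label{lem:SRW}
Let $S$ be a simple symmetric random walk on $\Z$ started at $0$, and let $\tau_L$ be its exit time from $(-L,L)$, for $L\ge1$.
\begin{enumerate}[(i)]
\item For all $n\ge1$, $\P(\tau_L>n)\le Ce^{-cn/L^2}$ and $\P(\tau_L\le n)\le2e^{-L^2/(2n)}$.
\item A standard crossing of $[0,g]$ equals a given upward crossing of length $n$ with probability $2g\cdot2^{-n}$. It is independent of the part of the walk that precedes it.
\end{enumerate}
\end{lemma}

\begin{proof}
From any starting point, the mean exit time is at most $(L+1)^2$. Markov's inequality, iterated over time intervals of length about $2(L+1)^2$, gives the first bound. The second is Hoeffding's maximal inequality.

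For (ii), the path of $S$ until it hits $g$ splits uniquely into a path from $0$ to $0$ that avoids $g$, followed by an upward crossing. Its probability is the product of $2^{-\text{length}}$ over the two parts. So the parts are independent, and the law of the crossing is proportional to $2^{-n}$. The total weight of the crossings is the probability that $S$ steps to $1$ and then hits $g$ before $0$, namely $1/(2g)$.
\end{proof}

\end{document}
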